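\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Dm}{\mathcal D_m}
\newcommand{\la}{\langle\lambda\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Dirac equation on hyperbolic spaces]{Exact $L^p$--$L^q$ bounds for the Dirac equation on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the $L^p\to L^q$ norm of the smoothed Dirac propagator on the real hyperbolic space, for all $1\le p\le q\le\infty$, all orders of smoothing, all masses and all times. For $p<2<q$ the massless propagator decays exponentially. This improves the rate $|t|^{-1}$ of Meng, Zhang and Zhang, which turns out to be caused by the spectral projections in their argument. With a positive mass the exact rate is $|t|^{-1/2}$. As an application, global Strichartz estimates hold exactly for time exponents $\ge2$ in the massless case and $\ge4$ in the massive case.
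\end{abstract}
\maketitle

\section{Introduction}
Let $D$ be the Dirac operator on the spinor bundle over the real hyperbolic space $\Hn$, $n\ge2$. Given a mass $m\ge0$, we study the Cauchy problem
\begin{equation}\label{eq}
(i\partial_t+\Dm)U=F,\qquad U(0)=U_0,\qquad
\Dm=\begin{pmatrix}D&m\\ m&-D\end{pmatrix}.
\end{equation}
For $m=0$ the system decouples and its propagator is $e^{itD}\oplus e^{-itD}$. The doubling is needed to write a mass term in odd dimension. In even dimension, a pointwise unitary map turns $\Dm$ into $(D+m\gamma_{n+1})\oplus(D-m\gamma_{n+1})$, where $\gamma_{n+1}$ is the chirality.

Scalar waves on $\Hn$ have been studied extensively. Anker and Pierfelice \cite{AP14} proved the decay $|t|^{-3/2}$ for half-wave and Klein--Gordon propagators. For the shifted wave equation, Tataru \cite{Tat01} obtained exponential $L^{q'}\to L^q$ decay, and Ionescu \cite{Ion00} obtained sharp $L^p\to L^p$ bounds. See \cite{CDWY26,WY26} for recent work on local smoothing.

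For the Dirac equation, Huygens' principle in odd dimension is treated in \cite{BOS94}, and Strichartz estimates on other curved spaces can be found in \cite{BCSZ22,CDM23}. The closest work is that of Meng, Zhang and Zhang \cite{MZZ24}. With $\Lambda=(D^2+n(n-1)/4)^{1/2}$, they proved for $2<q<\infty$ and $\theta\ge(n+1)(\frac12-\frac1q)$ that
\begin{equation}\label{old}
\|\Lambda^{-\theta}e^{it|D|}\|_{L^{q'}\to L^q}\lesssim
\begin{cases}|t|^{-(n-1)(\frac12-\frac1q)}&\text{if }0<|t|<1,\\ |t|^{-1}&\text{if }|t|\ge1.\end{cases}
\end{equation}
They deduced massless Strichartz estimates for time exponents larger than $2$, and left the massive equation as an open problem.

We work with the propagator of \eqref{eq} itself. For $1\le p\le q\le\infty$ and $\theta\ge0$, put
\[
N_m(t)=\|\Lambda^{-\theta}e^{it\Dm}\|_{L^p\to L^q},
\]
\[
\alpha=\min\Big\{\frac1p-\frac12,\frac12-\frac1q\Big\},\qquad
\beta=\max\Big\{\frac1p-\frac12,\frac12-\frac1q\Big\},
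\]
\[
\theta_c=\alpha+n\beta,\qquad \delta=(n-1)\alpha,\qquad \sigma=n\Big(\frac1p-\frac1q\Big)-\theta .
\]
Note that $\theta-\theta_c=\delta-\sigma$, and that $\alpha>0$ means $p<2<q$.

\begin{theorem}\label{main}
Let $n\ge2$, $m\ge0$, $1\le p\le q\le\infty$ and $\theta\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $t\neq0$, $N_m(t)$ is finite if and only if either $\theta>\theta_c$, or $\theta=\theta_c$ and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $1<p\le q<\infty$;
\item $(p,q)=(1,\infty)$ and $n\equiv3\pmod4$;
\item $p=q\in\{1,\infty\}$ and $n\equiv1\pmod 4$.
\end{enumerate}
\item Under the condition in \textup{(i)}, we have for $|t|\ge1$
\[
N_m(t)\asymp
\begin{cases}
e^{-\delta|t|}&\text{if }m=0,\\
|t|^{-1/2}&\text{if }m>0,\ \alpha>0,\\
1&\text{if }m>0,\ \alpha=0,\\
|t|^{(n\beta-\theta)/2}\,e^{-\delta|t|}&\text{if }m>0,\ \alpha<0.
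\end{cases}
\]
\item Under the same condition, $N_m(t)\asymp|t|^{-\max\{\sigma,0\}}$ for $0<|t|\le1$, with one exception. If $\sigma=0$, and $p=1$ or $q=\infty$, then $N_m(t)\asymp(\log(2/|t|))^{\nu}$. Here $\nu=1$ for $(p,q)=(1,\infty)$ and $\nu=\frac12-\alpha$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
For dual exponents $2<q<\infty$ and all $t\ne0$, the theorem gives
\[
\|\Lambda^{-(n+1)(\frac12-\frac1q)}e^{itD}\|_{L^{q'}\to L^q}\asymp(\sinh|t|)^{-(n-1)(\frac12-\frac1q)} .
\]
Thus massless spinors disperse exponentially fast, like the shifted scalar waves of \cite{Tat01}, and a mass slows the dispersion down. The exponent $\theta_c$ is the Euclidean one \cite{Str70,Miy80,Per80}.
\end{remark}

There is no conflict with the sharpness of \eqref{old}. The multiplier $e^{it\lambda}$ is entire, whereas $e^{it|\lambda|}$ has a corner at $0$, where the Plancherel density does not vanish. The next result identifies the contribution of this corner.

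\begin{proposition}\label{half}
Let $p<2<q$. Assume that $\theta>\theta_c$, or that $\theta=\theta_c$ and \textup{(a)} holds. Then $\mathcal E=\int_\R\Lambda^{-\theta}e^{isD}ds$ is a nonzero bounded operator from $L^p$ to $L^q$, and
\[
\Big\|\Lambda^{-\theta}e^{it|D|}-\frac{i}{\pi t}\,\mathcal E\Big\|_{L^p\to L^q}\lesssim|t|^{-3}\qquad\forall\,|t|\ge2 .
\]
\end{proposition}

We turn to Strichartz estimates. Let $a_*=2$ if $m=0$ and $a_*=4$ if $m>0$. Call $(a,q)$ \emph{admissible} if $a_*\le a\le\infty$ and $2<q<\infty$, or if $(a,q)=(\infty,2)$. Put
\[
s(a,q)=\max\Big\{\frac{n+1}2\Big(\frac12-\frac1q\Big),\ n\Big(\frac12-\frac1q\Big)-\frac1a\Big\}.
\]

\begin{theorem}\label{str}
If $(a_1,q_1)$, $(a_2,q_2)$ are admissible and $s_i\ge s(a_i,q_i)$, the solution of \eqref{eq} satisfies
\[
\|\Lambda^{-s_1}U\|_{L^{a_1}(\R;L^{q_1})}\lesssim\|U_0\|_{L^2}+\|\Lambda^{s_2}F\|_{L^{a_2'}(\R;L^{q_2'})}.
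\]
If $1\le a_1\le\infty$, $2\le q_1<\infty$ and $(a_1,q_1)$ is not admissible, this inequality fails with $F=0$ for every $s_1$.
\end{theorem}

\begin{remark}
The regularity $s(a,q)$ is the same as in \cite{MZZ24}. The additions are the edge $a=2$, including the double endpoint, the massive case, and the necessity of the range.
\end{remark}

\noindent\textbf{Organization of the paper.}
Section \ref{s2} recalls the spherical analysis of spinors and sets up a holomorphic frequency decomposition. Section \ref{s3} estimates the frequency-localized propagators. The results above are proved in Section \ref{s4}.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $n$, $m$ and the exponents, but not on the time $t$ or the frequency $R$. The norm $\|T\|_{p\to q}$ is the supremum of $|\langle Tf,g\rangle|$ over $f,g\in L^2$ with $\|f\|_p=\|g\|_{q'}=1$. We put $\rho=(n-1)/2$ and $\la=1+|\lambda|$, and we also write $\Lambda$ for the function $(\lambda^2+n(n-1)/4)^{1/2}$.

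\section{Preliminaries}\label{s2}
\subsection{Dirac operator on hyperbolic space}
We use the unit ball with metric $\Omega^2|dX|^2$, where $\Omega=2/(1-|X|^2)$. Let $o$ be its center and $r=d(x,o)$. Then $|X|=\tanh(r/2)$ and the radial volume density is $(\sinh r)^{2\rho}$. With Hermitian Clifford matrices $\gamma_j$,
\[
D=-i\,\Omega^{-\rho-1}\sum_{j=1}^n\gamma_j\partial_j\,\Omega^{\rho}.
\]
This operator commutes with $\mathrm{Spin}_e(n,1)$. It is essentially self-adjoint, and $e^{itD}$ propagates at unit speed \cite{Che73}.

Let $\gamma=\sum\gamma_jX_j/|X|$ and $P_\pm=(1\pm\gamma)/2$. For functions $f,g$ of $r$, one computes
\[
D(f+g\gamma)=-i\big(g'+\rho\coth\tfrac r2\,g\big)-i\big(f'+\rho\tanh\tfrac r2\,f\big)\gamma .
\]
Hence $\Phi=(\sinh r)^{-\rho}(Y_+P_++Y_-P_-)$ solves $D\Phi=\lambda\Phi$ if and only if
\begin{equation}\label{ode}
Y_\pm'=\pm i\lambda Y_\pm+\frac{\rho}{\sinh r}\,Y_\mp .
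\end{equation}
The exponents of \eqref{ode} at $r=0$ are $\pm\rho$. So there is a unique solution $\Phi_\lambda$ of this form with $\Phi_\lambda(o)=\mathrm{Id}$.

We have $\Dm=H(D)$ with $H(\lambda)=\left(\begin{smallmatrix}\lambda&m\\m&-\lambda\end{smallmatrix}\right)$. Moreover,
\[
e^{itH}=\cos t\omega+iH\,\frac{\sin t\omega}{\omega}=\sum_\pm e^{\pm it\omega}\Pi_\pm,
\]
where $\omega=\sqrt{\lambda^2+m^2}$ and $\Pi_\pm=\frac12(1\pm H/\omega)$.

The reflection $X\mapsto-X$ conjugates $D$ to $-D$, and the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ conjugates $\Dm$ to $-\Dm$. Thus $N_m(-t)=N_m(t)$ and $N_0(t)\asymp\|\Lambda^{-\theta}e^{itD}\|_{p\to q}$. By duality, $N_m(t)$ is also unchanged when $(p,q)$ is replaced by $(q',p')$.

\subsection{Spherical Fourier transform on spinor bundles}
For a bounded Borel function $G$, let $K_G(x)$ be the Schwartz kernel of $G(D)$ at $(x,o)$. By invariance, it determines the whole kernel. The inversion formula of \cite{CH96} and \cite[Theorem 6.3]{CP01} reads
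\begin{equation}\label{inv}
K_G(x)=\int_\R G(\lambda)\Phi_\lambda(x)\mu(\lambda)\,d\lambda,\qquad
\mu(\lambda)=c_n\Big|\frac{\Gamma(\frac n2+i\lambda)}{\Gamma(\frac12+i\lambda)}\Big|^2,
\end{equation}
with $c_n>0$. In even dimension it is stated there for even $G$, and the odd case follows by applying $D$. Up to a constant, $\mu$ equals
\[
\prod_{j=1}^{\rho}\big(\lambda^2+(j-\tfrac12)^2\big)\quad(n\text{ odd}),\qquad
\lambda\coth(\pi\lambda)\prod_{j=1}^{n/2-1}(\lambda^2+j^2)\quad(n\text{ even}).
\]
In particular, $\mu$ is even and $\mu\asymp\la^{n-1}$ on $\R$. Both $\mu$ and $\Lambda^{s}$ are holomorphic near the strip
\[
S=\{|\im\lambda|\le\rho\},
\]
and they satisfy symbol estimates there, of orders $n-1$ and $s$.

Fix a unit spinor $v$ at $o$. Evaluating \eqref{inv} at $o$ gives
\begin{equation}\label{plan}
\langle K_{G_1}v,K_{G_2}v\rangle=\int_\R G_1\overline{G_2}\,\mu\,d\lambda .
\end{equation}
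For $\mathbb C^2$-valued $G$, we use the same notation componentwise.

The next lemma is a variant of the Mehler formula for Jacobi functions \cite{Koo84}.

\begin{lemma}\label{meh}
We have $\Phi_\lambda(x)=\eta(r,\lambda)P_++\eta(r,-\lambda)P_-$, where
\[
\eta(r,\lambda)=\int_{-r}^re^{i\lambda s}w(r,s)\,ds,\qquad
w(r,s)=c\,\frac{(\sinh\frac{r+s}2)^{\rho}(\sinh\frac{r-s}2)^{\rho-1}}{(\sinh r)^{2\rho}},
\]
with $c>0$, and $\int_{-r}^r w\,ds\lesssim e^{-\rho r}$. Moreover, for $\lambda\in\R$ we have $\Phi_\lambda(x)=\sum_\pm e^{\pm i\lambda r}b_\pm(x,\lambda)$, with
\begin{equation}\label{amp}
|\partial_\lambda^kb_\pm(x,\lambda)|\lesssim_k(1+\la\sinh r)^{-\rho}\la^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $w$ by zero to $|s|>r$, and let $W=(\sinh r)^\rho w$. The identity $\sinh r\cosh\frac{r+s}2-\cosh r\sinh\frac{r+s}2=\sinh\frac{r-s}2$ gives
\[
(\partial_r+\partial_s)W(r,s)=\frac{\rho}{\sinh r}\,W(r,-s)
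\]
in the sense of distributions. So $Y_\pm=\int e^{\pm i\lambda s}W\,ds$ solves \eqref{ode}. As $r\to0$, $\eta(r,\lambda)$ tends to a positive constant independent of $\lambda$. This fixes $c$ and proves the formula.

Let $\ell=\min\{r,1\}$. Split $w$ with a smooth cutoff in $s/\ell$ into two parts, supported in $s\ge-\ell/2$ and in $s\le\ell/2$. View them as functions $g_+$ of $y=r-s$ and $g_-$ of $y=r+s$. For $0<y\le r+\ell/2$,
\[
w(r,y-r)\lesssim w(r,r-y)\asymp(\sinh r)^{-\rho}\Big(\frac y{1+y}\Big)^{\rho-1}e^{-y/2}.
\]
Each derivative $y\partial_y$ costs a factor $O(1+y)$. Therefore
\[
|(y\partial_y)^kg_\pm(y)|\lesssim_k(\sinh r)^{-\rho}\,y^{\rho-1}e^{-y/4}\,\mathbf 1_{(0,3r/2]}(y).
\]
This gives the bound on $\int w$. It also shows that the $k$-th derivative of $\int e^{\mp i\lambda y}g_\pm\,dy$ is $O(e^{-\rho r}\ell^k)$. Splitting at $y\sim1/|\lambda|$ and integrating by parts in the outer piece, the same derivative is $O((\sinh r)^{-\rho}|\lambda|^{-\rho-k})$. We use the first bound when $|\lambda|\ell\le1$ and the second otherwise, and obtain \eqref{amp}.
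\end{proof}

\subsection{Frequency decomposition}
Let $R\ge1$ and $L\ge6n$. An \emph{$R$-symbol} of order $L$ is a function $\varphi$, holomorphic near $S$, such that
\[
|\varphi^{(k)}(\lambda)|\le C\la^{-k}\min\{\la/R,\,R/\la\}^{L}\qquad\forall\,\lambda\in S,\ 0\le k\le L .
\]
In a family of symbols, $C$ and $L$ are always uniform. Shifting the contour to $\im\lambda=\pm\rho$ and integrating by parts, we get, for $0\le j\le n+1$,
\begin{equation}\label{ft}
\Big|\int_\R\lambda^j\varphi(\lambda)e^{i\lambda s}d\lambda\Big|\lesssim R^{j+1}(1+R|s|)^{-L}e^{-\rho|s|}.
\end{equation}
The same bound holds, with $j=n-1$, if $\lambda^j$ is replaced by $\mu$.

Fix an even integer $L$, large in terms of $n$ and the exponents under consideration. Put $\phi_1=e^{-\lambda^{8L}}$, $\psi_1=e^{-\lambda^2}$, and for $R\ge2$
\[
\phi_R=e^{-(\lambda/R)^{8L}}-e^{-(2\lambda/R)^{8L}},\qquad\psi_R=(\lambda/R)^Le^{-(\lambda/R)^2}.
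\]
Sums and suprema in $R$ run over $1,2,4,\dots$. On $\R$ these functions are nonnegative and $\sum_R\phi_R=1$. For $|s|\le L$, we can factor
\begin{equation}\label{dec}
\Lambda^{-s}=\sum_RR^{-s}\,\psi_R^2\,\widetilde\varphi_R,\qquad \widetilde\varphi_R=R^s\Lambda^{-s}\phi_R\psi_R^{-2},
\end{equation}
and both $\psi_R$ and $\widetilde\varphi_R$ are $R$-symbols of order $L$. Our basic test spinors are $u_R=K_{\psi_R}v$.

\section{Dirac equation on hyperbolic spaces}\label{s3}
Throughout this section, $t\ge0$ and $A_R=1+R\sinh t$.

\subsection{Kernel estimates}
\begin{proposition}\label{ker}
If $\varphi$ is an $R$-symbol, the kernel $K$ of $\varphi(D)e^{\pm itD}$ satisfies
\[
|K(x)|+R^{-1}|\nabla K(x)|\lesssim k_{R,t}(r):=\frac{R^n\,e^{-\rho|r-t|}}{(1+R\sinh r)^{\rho}\,(1+R|r-t|)^{2n}} .
\]
\end{proposition}

\begin{proof}
We may take the sign $+$. We first bound $K$, using only $L\ge5n$. Note that $e^{-\rho r}\lesssim R^\rho(1+R\sinh r)^{-\rho}$.

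If $r\le t-2$, we insert the integral formula of Lemma \ref{meh} in \eqref{inv}. Since $|t\pm s|\ge t-r$ for $|s|\le r$, estimate \eqref{ft} gives
\[
|K|\lesssim e^{-\rho r}R^n(R(t-r))^{-L}e^{-\rho(t-r)}\lesssim k_{R,t}(r).
\]

If $|r-t|\le2$, we write $K=\sum_\pm\int\varphi\,\mu\,b_\pm e^{i\lambda(t\pm r)}d\lambda$. By \eqref{amp}, for $k\le2n$ the $k$-th derivative of the amplitude has $L^1$ norm $O(R^{n-k}(1+R\sinh r)^{-\rho})$. We conclude by integrating by parts, since $|t\pm r|\ge|r-t|$.

If $r\ge t+2$, we use finite propagation speed as in \cite{CGT82}. Write $\varphi(\lambda)e^{it\lambda}=\int f(s)e^{is\lambda}ds$. Multiply $f$ by a smooth cutoff equal to $0$ for $|s|\le r-1$ and to $1$ for $|s|\ge r-\frac12$, and call the result $f_1$. This does not change $K(x)$. By \eqref{inv}, the bound $|\Phi_\lambda|\lesssim e^{-\rho r}$, and \eqref{ft},
\[
|K(x)|\lesssim e^{-\rho r}\sum_{j\le n+1}\|f_1^{(j)}\|_{L^1}\lesssim e^{-\rho r}R^{n+2}(R(r-t))^{-L}e^{-\rho(r-t)}\lesssim k_{R,t}(r).
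\]

Finally, $R^{-2}\lambda^2\varphi$ satisfies the symbol bounds of order $L-2$, so $|D^2K|\lesssim R^2k_{R,t}$. The interior elliptic estimate at scale $1/R$ gives
\[
|\nabla K(x)|\lesssim\sup_{B(x,1/R)}\big(R|K|+R^{-1}|D^2K|\big).
\]
On this ball $k_{R,t}$ varies only by a bounded factor, and the proof is complete.
\end{proof}

The addition formula for $\sinh$ shows that
\[
1+R\sinh r\le e^{|r-t|}(1+R|r-t|)(1+R\sinh t),
\]
and likewise with $r$ and $t$ exchanged. Since $R^n(\sinh r)^{2\rho}\le R(1+R\sinh r)^{2\rho}$, it follows that, for $\varepsilon\ge0$,
\begin{equation}\label{int}
k_{R,t}\lesssim R^nA_R^{-\rho},\qquad\int_{|r-t|\ge\varepsilon}k_{R,t}(r)(\sinh r)^{2\rho}dr\lesssim\frac{A_R^\rho}{1+R\varepsilon}.
\end{equation}

\begin{corollary}\label{loc}
For every $R$-symbol $\varphi$ and $1\le p\le q\le\infty$,
\[
\|\varphi(D)e^{\pm itD}\|_{p\to q}\lesssim R^{n(\frac1p-\frac1q)}A_R^{-\delta}.
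\]
\end{corollary}

\begin{proof}
The cases $(1,1)$, $(\infty,\infty)$ and $(1,\infty)$ follow from \eqref{int}, and the case $(2,2)$ from the spectral theorem. Interpolate on each side of the line $q=p'$.
\end{proof}

Taking $t=0$ and summing \eqref{dec}, we see that $\Lambda^{-s}$ is bounded on every $L^q$ for $s>0$.

\subsection{Summation at critical regularity}
We trivialize the spinor bundle by a unitary frame invariant under a simply transitive group of isometries. The connection coefficients are then constant, so $|df|\lesssim|\nabla f|+|f|$.

An \emph{atom} is a function $f$ supported in a ball $B$ of radius $\varepsilon\le1$, with $\|f\|_2\le|B|^{-1/2}$, and with mean zero if $\varepsilon<1$. The local Hardy space $h^1$ consists of the $\ell^1$-sums of atoms. Meda and Volpi \cite{MV17} proved that $L^p$, $1<p<2$, is the complex interpolation space between $h^1$ and $L^2$, with the same parameter as between $L^1$ and $L^2$. The next proof follows the scheme of \cite{SSS91,Ion00}.

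\begin{lemma}\label{hardy}
Let $T=\sum_Rc_R\varphi_R(D)e^{\pm itD}$ be a finite sum, where the $\varphi_R$ are $R$-symbols. Then
\[
\|T\|_{h^1\to L^1}\lesssim\sup_R|c_R|A_R^\rho,\qquad\|T\|_{2\to2}\lesssim\sup_R|c_R| .
\]
\end{lemma}

\begin{proof}
The second bound holds because $\sum_R|\varphi_R|\lesssim1$ on $\R$. Since $T$ is bounded on $L^1$, it suffices to prove the first on an atom $f$, supported in $B(z,\varepsilon)$. Assume $|c_R|\le A_R^{-\rho}$ and write $T=\sum T_R$.

If $R\varepsilon\le1$ and $\varepsilon<1$, we use the mean zero condition and the gradient bound of Proposition \ref{ker} for the adjoint kernel. This gives $|T_Rf(x)|\lesssim|c_R|R\varepsilon\,k_{R,t}(d(x,z))$, so $\|T_Rf\|_1\lesssim R\varepsilon$ by \eqref{int}. The last bound also holds for $\varepsilon=R=1$. These terms sum to $O(1)$.

For $R\varepsilon>1$, consider the shell $Z=\{x:|d(x,z)-t|\le2\varepsilon\}$. By \eqref{int}, $\|T_Rf\|_{L^1(Z^c)}\lesssim(R\varepsilon)^{-1}$, which is summable. Finally, $|Z|\lesssim\varepsilon^nA_{1/\varepsilon}^{2\rho}$. So the Cauchy--Schwarz inequality and the $L^2$ bound give
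\[
\Big\|\sum_{R\varepsilon>1}T_Rf\Big\|_{L^1(Z)}\lesssim\varepsilon^{n/2}A_{1/\varepsilon}^{\rho}\cdot A_{1/\varepsilon}^{-\rho}\,\varepsilon^{-n/2}=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{crit}
Let $1<p\le q<\infty$, and let $T=\sum_Rc_R\,(\psi_R^2\varphi_R)(D)e^{\pm itD}$ be a finite sum, where the $\varphi_R$ are $R$-symbols. Then
\[
\|T\|_{p\to q}\lesssim\sup_R|c_R|R^{n(\frac1p-\frac1q)}A_R^{-\delta}.
\]
Moreover,
\begin{equation}\label{LP}
\sum_R\|\psi_R(D)f\|_p^2\lesssim\|f\|_p^2\qquad\forall\,1<p\le2 .
\end{equation}
\end{proposition}

\begin{proof}
Apply bilinear complex interpolation \cite[Theorem 4.4.1]{BL76} to the map $((c_R),f)\mapsto Tf$ in Lemma \ref{hardy}. This proves the case $p=q\le2$, even without the factor $\psi_R^2$. Taking $t=0$, the symbols $\psi_R$ and $c_R=\pm1$, we obtain \eqref{LP} from the inequalities of Khintchine and Minkowski.

For $p\le2\le q$, we have
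\[
|\langle Tf,g\rangle|\le\sum_R|c_R|\,\|\varphi_R(D)e^{\pm itD}\|_{p\to q}\,\|\psi_R(D)f\|_p\,\|\psi_R(D)g\|_{q'},
\]
and we apply Corollary \ref{loc} and \eqref{LP}. For $p<q<2$, interpolate bilinearly between $(p,p)$ and $(p,2)$. The remaining cases follow by duality.
\end{proof}

The partial sums of \eqref{dec} converge strongly in $L^2$ for $s\ge0$, so the proposition applies to that series. At $t=0$ it gives the Sobolev inequality
\begin{equation}\label{sob}
\|\Lambda^{-n(1/p-1/q)}\|_{p\to q}<\infty\qquad\forall\,1<p\le q<\infty .
\end{equation}

\subsection{The massive propagator}
Let $m>0$ and $\tau=\sqrt{t^2-s^2}$. Recall the classical formula $\omega^{-1}\sin t\omega=\frac12\int_{-t}^tJ_0(m\tau)e^{is\lambda}ds$. Applying $\partial_t+iH$ and integrating by parts, we obtain
\begin{equation}\label{sub}
e^{it\Dm}=e^{it\mathcal D_0}+\int_{-t}^tM(t,s)\,e^{isD}ds,
\end{equation}
where
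\[
M(t,s)=\frac m2\begin{pmatrix}-\frac{t+s}\tau J_1(m\tau)&iJ_0(m\tau)\\[2pt] iJ_0(m\tau)&-\frac{t-s}\tau J_1(m\tau)\end{pmatrix}.
\]
The matrix $M$ is smooth up to $s=\pm t$. The Bessel functions and their derivatives are $O(\tau^{-1/2})$ at infinity, and $\tau^2\ge t(t-|s|)$. Hence, for $t\ge2$,
\begin{equation}\label{M}
|M(t,s)|\lesssim t^{1/4}(t-|s|)^{-3/4},\qquad\|M(t,\cdot)\|_{C^k[-1,1]}\lesssim_kt^{-1/2}.
\end{equation}

\begin{lemma}\label{short}
For $0<t\le t_1$, every $R$-symbol $\varphi$ of order $L>6n$, and $1\le p\le q\le\infty$,
\[
\|\varphi(D)(e^{it\Dm}-e^{it\mathcal D_0})\|_{p\to q}\lesssim_{t_1}\min\{t,R^{-1}\}\,R^{n(\frac1p-\frac1q)}A_R^{-\delta}.
\]
\end{lemma}

\begin{proof}
A smooth cutoff in $s/t$ separates the two endpoints, and gives
\[
\int_{-t}^tM(t,s)e^{is\lambda}ds=\sum_\pm e^{\pm it\lambda}B_\pm(\lambda).
\]
Integration by parts shows that $|B_\pm^{(k)}|\lesssim t^{k+1}(1+t|\lambda|)^{-k-1}$ on $S$. So the entries of $\varphi B_\pm/\min\{t,R^{-1}\}$ are $R$-symbols of order $L-1$, and Corollary \ref{loc} applies.
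\end{proof}

The next lemma shows that the $L^1$ growth is carried by the frequencies $R\gtrsim\sqrt t$.

\begin{lemma}\label{long}
Let $t\ge1$ and $\kappa\ge1$, and let $\varphi$ be an $R$-symbol of order $L\ge2\kappa+6n$. Then
\[
\|(\varphi\psi_R)(D)e^{it\Dm}\|_{1\to1}\lesssim e^{\rho t}R^\rho(1+t/R)^{1/2}(1+t/R^2)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Write $\varphi(\lambda)e^{itH(\lambda)}=\int g(s)e^{is\lambda}ds$. By Corollary \ref{loc}, the norm is at most a constant times $R^\rho\int|g(s)|e^{\rho|s|}ds$. The functions $e^{\pm\rho s}g$ are the inverse Fourier transforms of $\varphi e^{itH}$ on the lines $\lambda=\xi\mp i\rho$. We estimate them by Carlson's inequality $\|\widehat G\|_1\lesssim\|G\|_2^{1/2}\|G'\|_2^{1/2}$.

On these lines, write $\omega=x+iy$. From $\omega^2=\lambda^2+m^2$ we get
\[
(\rho^2-y^2)(\rho^2+x^2)=m^2\rho^2,\qquad\text{hence}\qquad|\im\omega|\le\rho-c\langle\xi\rangle^{-2}
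\]
for some $c>0$. Let $C_0=2(m+\rho)+1$, and split smoothly into the regions $|\xi|\le2C_0$ and $|\xi|\ge C_0$.

In the first region, $e^{itH}$ and its derivative are $O(t^3e^{(\rho-c')t})$ with $c'>0$. This part contributes $O(e^{\rho t}(1+t)^{-\kappa})$ to the integral of $|g|e^{\rho|s|}$.

In the second region, choose the branch $\omega=\lambda(1+m^2/\lambda^2)^{1/2}$. Then $\omega'-1=O(\xi^{-2})$, and the $\Pi_\pm$ are symbols of order $0$. A modulation does not change $\|\widehat G\|_1$. So it suffices to treat $G=\chi\varphi\,\Pi_\pm e^{\pm it(\omega-\xi)}$, where $\chi$ is the cutoff. We have
\[
|G|+\frac{|G'|}{|\xi|^{-1}+t\xi^{-2}}\lesssim e^{\rho t}e^{-ct/\langle\xi\rangle^2}\min\{|\xi|/R,\,R/|\xi|\}^L ,
\]
and $e^{-ct/\langle\xi\rangle^2}\lesssim(1+t/R^2)^{-\kappa}\max\{1,|\xi|/R\}^{2\kappa}$. Therefore
\[
R^{-1/2}\|G\|_2+\frac{R^{1/2}}{1+t/R}\,\|G'\|_2\lesssim e^{\rho t}(1+t/R^2)^{-\kappa},
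\]
and Carlson's inequality finishes the proof.
\end{proof}

\section{Dispersive property and Strichartz inequality}\label{s4}
In proving Theorem \ref{main} we may assume that $t>0$ and $p\le q'$. Then $\alpha=\frac12-\frac1q$ and $\beta=\frac1p-\frac12$, and $q=\infty$ forces $p=1$.

\subsection{The massless equation}
\begin{proof}[Proof of Theorem \ref{main} for $m=0$]
\emph{Step 1: general bounds.} Put $E_R=R^\sigma A_R^{-\delta}$. We claim that
\begin{equation}\label{two}
\sup_RE_R\lesssim N_0(t)\lesssim\sum_RE_R,\qquad\text{and}\qquad N_0(t)\lesssim\sup_RE_R\ \text{ if }p>1.
\end{equation}
The upper bounds follow from \eqref{dec}, Corollary \ref{loc} and Proposition \ref{crit}. For the lower bound, Corollary \ref{loc} with exponents $(1,p)$ and $(1,q')$ gives
\[
\|u_R\|_p\lesssim R^{n/p'},\qquad\|e^{itD}u_R\|_{q'}\lesssim R^{n/q}A_R^{\delta}.
\]
By \eqref{plan} and unitarity,
\begin{equation}\label{pair}
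R^{n-\theta}\asymp\langle\Lambda^{-\theta}e^{itD}u_R,e^{itD}u_R\rangle\lesssim N_0(t)\,R^{n/p'+n/q}A_R^\delta ,
\end{equation}
which proves the claim.

Now $\sup E_R$ is finite exactly when $\sigma\le\delta$, that is, when $\theta\ge\theta_c$. In that case it is comparable to $e^{-\delta t}$ for $t\ge1$, and to $t^{-\max\{\sigma,0\}}$ for $t\le1$. If $\sigma<\delta$, then $\sum E_R\asymp\sup E_R$, unless $\sigma=0$ and $t\le1$.

Two cases remain, both with $p=1$: the case $\sigma=0<\delta$ with $t\le1$, and the case $\theta=\theta_c$. For $p=1$, $N_0(t)$ is comparable to the $L^q$ norm of the kernel $K$ of $\Lambda^{-\theta}e^{itD}$, or to its total variation if $q=1$.

\smallskip
\emph{Step 2: the logarithm.} Let $p=1$, $q>2$, $\theta=n/q'$ and $t\le1$, and put $l=\log(2/t)$. The frequencies $R>1/t$ contribute $O(1)$ to $\|K\|_q$. For $R\le1/t$ we have $k_{R,t}\lesssim R^n(1+Rr)^{-2n}e^{-2\rho r}$. Thus, for $1<b<\infty$,
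\begin{equation}\label{log}
\Big\|\sum_{R\le1/t}R^{-n/b'}k_{R,t}\Big\|_b\lesssim\big\|(t+r)^{-n/b}e^{-2\rho r}\big\|_b\lesssim l^{1/b}.
\end{equation}
If $q<\infty$, the choice $b=q$ gives $\|K\|_q\lesssim l^{1/q}$. Conversely, let $g=\sum_{R\le1/t}R^{-n/q}e^{itD}u_R$. Then $\|g\|_{q'}\lesssim l^{1/q'}$ by \eqref{log}, while $\langle Kv,g\rangle\gtrsim l$ by \eqref{plan}. So $\|K\|_q\asymp l^{1/q}$.

If $q=\infty$, the upper bound $l$ is contained in \eqref{two}, and $K$ is the uniform sum of its continuous dyadic pieces. For $R\le1/t$, the value of the piece at $o$ is $\int\Lambda^{-n}\phi_R\mu\,d\lambda+O(Rt)$, and this integral is comparable to $1$. Hence $|K(o)|\ge cl-C$. Since $N_0\gtrsim1$, we get $N_0\asymp l$.

\smallskip
\emph{Step 3: necessity of \textup{(b)} or \textup{(c)}.} Let $p=1$ and $\theta=\theta_c=\rho+1/q'$. By Lemma \ref{meh}, $K=K_+P_++K_-P_-$ with
\begin{equation}\label{Kpm}
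K_\pm(r)=\int_\R\Lambda^{-\theta}\mu\,e^{\pm it\lambda}\eta(r,\lambda)\,d\lambda .
\end{equation}
The function $w(r,\cdot)$ behaves like $(r-s)^{\rho-1}$ and $(r+s)^\rho$ at its two endpoints. So, for $r$ near $t$ and $|\lambda|\ge1$,
\[
\eta(r,\lambda)=c(r)\,|\lambda|^{-\rho}e^{i\lambda r-i\frac{\pi\rho}2\sgn\lambda}+\sum_\pm e^{\pm i\lambda r}\widetilde b_\pm(r,\lambda),
\]
where $c(r)$ is smooth and positive and the $\widetilde b_\pm$ are symbols of order $-\rho-1$. Hence, near $r=t$, $K_-(r)$ is a smooth positive multiple of $h(r-t)$ plus a remainder, where
\[
h(y)=\int_1^\infty\lambda^{-1/q'}\cos\Big(\lambda y-\frac{\pi\rho}2\Big)d\lambda .
\]
The remainder is bounded if $q>1$, and has at most a logarithmic singularity if $q=1$. Modulo bounded functions, near $y=0$,
\[
h(y)=\begin{cases}
\Gamma(\frac1q)\,|y|^{-1/q}\cos\big(\frac{\pi}{2q}\sgn y-\frac{\pi\rho}2\big)&\text{if }1<q<\infty,\\[2pt]
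\cos(\frac{\pi\rho}2)\log(1/|y|)&\text{if }q=\infty,\\[2pt]
\pi\cos(\frac{\pi\rho}2)\,\delta_0+\sin(\frac{\pi\rho}2)\,\mathrm{p.v.}\frac1y&\text{if }q=1.
\end{cases}
\]
In the first line the cosine cannot vanish for both signs of $y$, so $h\notin L^q$ near $0$. In the second, $h$ is bounded only if $\rho$ is an odd integer. In the third, $h$ is a measure only if $\rho$ is an even integer. These are the conditions (b) and (c).

\smallskip
\emph{Step 4: sufficiency of \textup{(b)} or \textup{(c)}.} In both cases $n$ is odd and $\theta$ is an even integer. Thus $\Lambda^{-\theta}\mu=\mathcal P+\mathcal Q$, where $\mathcal P$ is an even polynomial of degree $2\rho-\theta$, and $\mathcal Q=O(\lambda^{-2})$ is rational without poles in $S$. The Fourier transform of $\mathcal Q$ is $O(e^{-\rho|s|})$. With $w$ extended by zero, \eqref{Kpm} becomes
\[
K_\pm(r)=2\pi\,(\mathcal P(i\partial_s)w)(r,\mp t)+O\big(e^{-\rho\max\{r,t\}}\big).
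\]
Since $\rho$ is an integer, $w(r,\cdot)$ is smooth on $[-r,r]$ and vanishes to order at least $\rho-1$ at the endpoints. On this interval,
\[
|\partial_s^kw|\lesssim\min\{r,1\}^{\rho-1-k}(\sinh r)^{-\rho}\qquad\forall\,k\le\rho .
\]

In case (b), $\deg\mathcal P=\rho-1$. The first term is then a function supported in $r\ge t$ and bounded by $C(\sinh r)^{-\rho}$. So $\|K\|_\infty\lesssim(\sinh t)^{-\rho}$, as required.

In case (c), $\deg\mathcal P=\rho$. The first term consists of a measure on the sphere $r=t$ with density $O((\sinh t)^{-\rho})$, and of a function supported in $r\ge t$ that is $O(\min\{r,1\}^{-1}(\sinh r)^{-\rho})$. So $K$ has mass $O(e^{\rho t})$ in $r\le t+2$. In $r\ge t+2$, its mass is $\lesssim\sum_RR^{-\rho-1}A_R^\rho\lesssim e^{\rho t}$, by \eqref{int}.

In both cases the bounds match the lower bound in \eqref{two}.
\end{proof}

\begin{remark}
If $e^{\pm it\lambda}$ is replaced by $e^{it|\lambda|}$ in \eqref{Kpm}, with $\theta=(n+1)/2$, the leading term near $r=t$ is a nonzero multiple of $\int_1^\infty e^{i\lambda(t-r)}\lambda^{-1}d\lambda$. This is unbounded. So the endpoint $q=\infty$, $\theta=(n+1)/2$, which is included in the statement of \cite[Theorem 1.1]{MZZ24}, has to be removed from it.
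\end{remark}

The polynomial decay rates will follow from a superposition estimate. Assume $\alpha>0$ and the condition in Theorem \ref{main}(i). If $h$ is bounded, and smooth on $[-1,1]$, then
\begin{equation}\label{sup}
\Big\|\int_\R h(s)\Lambda^{-\theta}e^{isD}ds\Big\|_{p\to q}\lesssim\|h\|_{C^{12n}[-1,1]}+\int_\R|h(s)|e^{-\delta|s|}ds .
\end{equation}
Indeed, fix an even $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $(1-\chi_0)h$, use Minkowski's inequality and the massless decay. For $\chi_0h$, the multiplier $\Lambda^{-\theta}\int\chi_0h\,e^{is\lambda}ds$ is a $1$-symbol with constant $O(\|h\|_{C^{12n}[-1,1]})$, and Corollary \ref{loc} applies.

\begin{proof}[Proof of Proposition \ref{half}]
We may assume $t\ge2$. The operator $\mathcal E$ is bounded by \eqref{sup}. It is nonzero, since $\langle\mathcal Eu_1,u_1\rangle=2\pi\Lambda(0)^{-\theta}\mu(0)$ by \eqref{plan}. Write
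\[
\sgn\lambda=\zeta(\lambda)+\frac1{i\pi}\int k(s)e^{is\lambda}ds,
\]
where $k(s)=(1-\chi_0(s))/s$ and $\zeta(\lambda)=\frac1{i\pi}\,\mathrm{p.v.}\!\int\chi_0(s)e^{is\lambda}s^{-1}ds$. Then
\[
e^{it|\lambda|}=\cos t\lambda+i\zeta(\lambda)\sin t\lambda+\int h_t(s)e^{is\lambda}ds,\qquad h_t(s)=\frac{k(s-t)-k(s+t)}{2\pi i}.
\]
The function $\zeta$ is entire, and $\zeta'$ decreases rapidly on $S$ with all its derivatives. So multiplication by $\zeta$ preserves $R$-symbols. By the upper bounds in Step 1, the first two terms contribute $O(e^{-\delta t})$.

The function $h_t$ is uniformly bounded, and for $|s|\le t/2$
\[
h_t(s)-\frac i{\pi t}=\frac{is^2}{\pi t(t^2-s^2)} .
\]
Applying \eqref{sup} to this difference gives $O(t^{-3})$.
\end{proof}

\subsection{The massive equation}
\begin{proof}[Proof of Theorem \ref{main} for $m>0$]
Let $\mathbf e=(1,0)\in\mathbb C^2$. For $\lambda\ge0$ we have $\langle\Pi_+\mathbf e,\mathbf e\rangle\ge\frac12$.

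\smallskip
\emph{Step 1: bounded times.} By Lemma \ref{short},
\[
\|\Lambda^{-\theta}(e^{it\Dm}-e^{it\mathcal D_0})\|_{p\to q}\lesssim_{t_1}\sum_R\min\{t,R^{-1}\}E_R\qquad\forall\,0<t\le t_1 .
\]
The sum is finite for $\theta>\theta_c-1$, which proves (i) in that range. Since $\Lambda^{-s}$ is bounded on $L^q$ for $s>0$, boundedness also fails for smaller $\theta$.

Assume from now on the condition in (i). As $t\to0$, the sum is $O(t^{1-\max\{\sigma,0\}}\log(2/t))=o(N_0(t))$. So $N_m\asymp N_0$ for small $t$.

On compact subsets of $(0,\infty)$, $N_m$ is bounded above. It is also bounded below, by \eqref{pair} with $R=1$ and with $\Dm$, $\mathbf e\otimes u_1$ in place of $D$, $u_1$. Indeed, $\|e^{it\Dm}(\mathbf e\otimes u_1)\|_{q'}\lesssim1$ by Lemma \ref{short} and Corollary \ref{loc}. This proves (iii), and reduces (ii) to large $t$.

\smallskip
\emph{Step 2: $\alpha\ge0$.} If $\alpha=0$, then $q=2$, and $N_m$ is constant by unitarity. If $\alpha>0$, then \eqref{sub}, \eqref{M} and \eqref{sup} give $N_m(t)\lesssim t^{-1/2}$.

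For the lower bound, test the operator on $\mathbb C^2\otimes u_1$. By \eqref{plan}, $N_m(t)$ dominates the norm of the matrix
\[
\int_\R e^{itH(\lambda)}\Lambda^{-\theta}\psi_1^2\,\mu\,d\lambda=c\,t^{-1/2}\sum_\pm e^{\pm i(mt+\pi/4)}\Pi_\pm(0)+O(t^{-3/2}).
\]
This expansion is the stationary phase formula at $\lambda=0$, and $c>0$ because $\mu(0)>0$. The sum on the right is a unitary matrix, so $N_m(t)\gtrsim t^{-1/2}$.

\smallskip
\emph{Step 3: $\alpha<0$, upper bound.} Here $p\le q<2$. Put $\vartheta=\frac2q-1$, so that $\delta=-\rho\vartheta$ and $n\beta=\theta_c+\vartheta/2$.

Suppose first that $\theta>\theta_c$. Interpolate Lemma \ref{long} with the $L^2$ bound, and use the second factor $\psi_R$ in \eqref{dec} to pass from $L^p$ to $L^q$. We obtain
\[
N_m(t)\lesssim e^{-\delta t}\sum_RR^{\theta_c-\theta}(1+t/R)^{\vartheta/2}(1+t/R^2)^{-\kappa\vartheta}.
\]
For large $\kappa$, the terms decay geometrically away from $R\sim\sqrt t$. So the sum is $O(t^{(\theta_c-\theta+\vartheta/2)/2})=O(t^{(n\beta-\theta)/2})$.

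Suppose now that $\theta=\theta_c$. By \eqref{M},
\[
\int_{-t}^t|M(t,s)|e^{\rho|s|}ds\lesssim t^{1/4}e^{\rho t}.
\]
In case (c), this bound, \eqref{sub} and the massless estimate give the result. In case (a), we combine it with Lemma \ref{hardy} to get
\[
\Big\|\sum_Rc_R\varphi_R(D)e^{it\Dm}\Big\|_{h^1\to L^1}\lesssim t^{1/4}e^{\rho t}\sup_R|c_R|R^\rho .
\]
Bilinear interpolation with the $L^2$ bound yields $\|\Lambda^{-\rho\vartheta}e^{it\Dm}\|_{q\to q}\lesssim t^{\vartheta/4}e^{-\delta t}$. We conclude by \eqref{sob}, since $\theta_c=\rho\vartheta+n(\frac1p-\frac1q)$.

\smallskip
\emph{Step 4: $\alpha<0$, lower bound.} Let $R=\sqrt t$, and fix a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$. Put
\[
f=\mathbf e\otimes u_R,\qquad g=K_Gv,\qquad G(\lambda)=\chi(\lambda/R)\,e^{it\omega}\,\Pi_+\mathbf e .
\]
By \eqref{plan},
\[
\langle\Lambda^{-\theta}e^{it\Dm}f,g\rangle\asymp R^{n-\theta},\qquad\|\Lambda^{-\theta}f\|_2\lesssim R^{n/2-\theta}.
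\]
By Lemma \ref{meh}, $g(x)$ is a sum of two integrals over $[R,2R]$ with phases $t\omega\pm r\lambda$. The $k$-th derivatives of their amplitudes are $O(R^{\rho-k}(\sinh r)^{-\rho})$. On this interval, $|t\omega'-t|\le m^2/2$ and $t\omega''\asymp1/R$.

Van der Corput's lemma \cite[Chapter VIII]{Ste93} gives $|g|\lesssim R^{n/2}(\sinh r)^{-\rho}$. Outside the shell $Z=\{|r-t|\le m^2+1\}$, one integration by parts gives $|g|\lesssim R^\rho(\sinh r)^{-\rho}|r-t|^{-1}$. Consequently,
\[
\|g\mathbf 1_Z\|_{q'}\lesssim R^{n/2}e^{\delta t},\qquad\|g\mathbf 1_{Z^c}\|_2\lesssim R^\rho .
\]
So $Z^c$ contributes only $O(R^{n-\theta-1/2})$ to the pairing. For large $t$ it follows that
\[
R^{n-\theta}\lesssim N_m(t)\,R^{n/p'}R^{n/2}e^{\delta t},
\]
that is, $N_m(t)\gtrsim t^{(n\beta-\theta)/2}e^{-\delta t}$.
\end{proof}

\subsection{Strichartz inequality}
\begin{proof}[Proof of Theorem \ref{str}]
Write $\alpha=\frac12-\frac1q$. We may take $s_i=s(a_i,q_i)$. If $1/a<\rho\alpha$, define $Q$ by $1/a=\rho(\frac12-\frac1Q)$. Then $s(a,q)-s(a,Q)=n(\frac1Q-\frac1q)$. By \eqref{sob}, we may therefore assume that both pairs satisfy $1/a\ge\rho\alpha$ and $s=(\rho+1)\alpha$.

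For $2<a<\infty$ with $a\ge a_*$, Theorem \ref{main} gives
\[
\|\Lambda^{-2s}e^{it\Dm}\|_{q'\to q}\lesssim|t|^{-2/a}\qquad\forall\,t\ne0.
\]
The homogeneous estimate follows from the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality. For $(\infty,2)$ it is unitarity. Unless $a_1=a_2=2$, the inhomogeneous estimate follows from the homogeneous ones by the Christ--Kiselev lemma \cite{CK01}.

It remains to prove the inhomogeneous estimate for $m=0$ and $a_1=a_2=2$. Together with its adjoint, it also gives the homogeneous estimate for $a=2$, by $TT^*$. Apply \eqref{dec} with $s=s_1+s_2$. Let $I_j=[j,j+1]$ and
\[
B_{jk}(F,G)=\iint_{t'<t,\ t\in I_j,\ t'\in I_k}\langle\widetilde\varphi_R(D)e^{i(t-t')D}F(t'),G(t)\rangle\,dt'\,dt .
\]
The operators $V(t)=\widetilde\varphi_R(D)^{1/2}e^{itD}$ are uniformly bounded on $L^2$. By Corollary \ref{loc}, $\|V(t)V(t')^*\|_{1\to\infty}\lesssim R^{\rho+1}|t-t'|^{-\rho}$.

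We rescale the measure to normalize this constant and apply \cite[Theorem 1.2]{KT98}. It gives the retarded estimate for any two pairs with $1/a=\rho\alpha\le\frac12$ and $q<\infty$, with constant $O(R^{(\rho+1)(\alpha_1+\alpha_2)})$. H\"older's inequality in time then yields
\[
|B_{jk}(F,G)|\lesssim R^{(\rho+1)(\alpha_1+\alpha_2)}\|F\|_{L^2(I_k;L^{q_2'})}\|G\|_{L^2(I_j;L^{q_1'})},
\]
whenever $0\le\rho\alpha_i\le\frac12$ and $q_i<\infty$. If $\alpha_1=\alpha_2$, Corollary \ref{loc} improves this by the factor $e^{-2\rho\alpha_1|j-k|}$. If $\alpha_2\le\alpha_1$, we interpolate between $(\alpha_1,\alpha_1)$ and $(\alpha_1,0)$, and otherwise we argue symmetrically. In all cases we gain the factor $e^{-2\rho\min\{\alpha_1,\alpha_2\}|j-k|}$.

Since $\alpha_1,\alpha_2>0$, we can sum over $j,k$ by Schur's test. Summing next over $R$, the full retarded form is bounded by
\[
\sum_R\|\psi_R(D)F\|_{L^2L^{q_2'}}\|\psi_R(D)G\|_{L^2L^{q_1'}}\lesssim\|F\|_{L^2L^{q_2'}}\|G\|_{L^2L^{q_1'}},
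\]
where we used \eqref{LP}. This proves the estimate.

We finally prove necessity. If $q=2$, unitarity forces $a=\infty$. Otherwise, let $U_0=K_Gv$ with $G=\mathbf 1_{(0,\varepsilon)}\Pi_+\mathbf e$, so that $\|U_0\|_2\lesssim\varepsilon^{1/2}$. By \eqref{plan},
\[
\langle\Lambda^{-s}e^{it\Dm}U_0,\mathbf e\otimes u_1\rangle=\int_0^\varepsilon e^{it\omega}\langle\Pi_+\mathbf e,\mathbf e\rangle\,\Lambda^{-s}\psi_1\,\mu\,d\lambda .
\]
On $(0,\varepsilon)$, the function $\omega$ varies by $O(\varepsilon^{a_*/2})$. So the integral has modulus $\gtrsim\varepsilon$ for $|t|\le c\,\varepsilon^{-a_*/2}$. As $u_1\in L^{q'}$, the Strichartz inequality implies $\varepsilon^{1-a_*/(2a)}\lesssim\varepsilon^{1/2}$. Letting $\varepsilon\to0$ gives $a\ge a_*$.
\end{proof}

\begin{thebibliography}{CDWY26}
\bibitem[AP14]{AP14} J.-Ph. Anker and V. Pierfelice, Wave and Klein--Gordon equations on hyperbolic spaces, \emph{Anal. PDE} 7 (2014), 953--995.
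\bibitem[BCSZ22]{BCSZ22} J. Ben-Artzi, F. Cacciafesta, A.-S. de Suzzoni and J. Zhang, Global Strichartz estimates for the Dirac equation on symmetric spaces, \emph{Forum Math. Sigma} 10 (2022); arXiv:2101.09218.
\bibitem[BL76]{BL76} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.
\bibitem[B\'OS94]{BOS94} T. Branson, G. \'Olafsson and H. Schlichtkrull, A bundle valued Radon transform, with applications to invariant wave equations, \emph{Quart. J. Math. Oxford} 45 (1994), 429--461.
\bibitem[CDM23]{CDM23} F. Cacciafesta, E. Danesi and L. Meng, Strichartz estimates for the half wave/Klein--Gordon and Dirac equations on compact manifolds without boundary, arXiv:2303.05841.
\bibitem[CH96]{CH96} R. Camporesi and A. Higuchi, On the eigenfunctions of the Dirac operator on spheres and real hyperbolic spaces, \emph{J. Geom. Phys.} 20 (1996), 1--18.
\bibitem[CP01]{CP01} R. Camporesi and E. Pedon, Harmonic analysis for spinors on real hyperbolic spaces, \emph{Colloq. Math.} 87 (2001), 245--286.
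\bibitem[CGT82]{CGT82} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.
\bibitem[CDWY26]{CDWY26} P. Chen, X. T. Duong, Y. Wang and L. Yan, Inequalities for radial solutions to the wave equation on the hyperbolic space, arXiv:2610.06886.
\bibitem[Che73]{Che73} P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, \emph{J. Funct. Anal.} 12 (1973), 401--414.
\bibitem[CK01]{CK01} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.
\bibitem[Ion00]{Ion00} A. D. Ionescu, Fourier integral operators on noncompact symmetric spaces of real rank one, \emph{J. Funct. Anal.} 174 (2000), 274--300.
\bibitem[KT98]{KT98} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.
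\bibitem[Koo84]{Koo84} T. H. Koornwinder, Jacobi functions and analysis on noncompact semisimple Lie groups, in \emph{Special functions: group theoretical aspects and applications}, Reidel, 1984, 1--85.
\bibitem[MV17]{MV17} S. Meda and S. Volpi, Spaces of Goldberg type on certain measured metric spaces, \emph{Ann. Mat. Pura Appl.} 196 (2017); arXiv:1604.05154.
\bibitem[MZZ24]{MZZ24} L. Meng, H.-W. Zhang and J. Zhang, Massless Dirac equation on spinor bundles over real hyperbolic spaces, arXiv preprint, November 2024.
\bibitem[Miy80]{Miy80} A. Miyachi, On some estimates for the wave equation in $L^p$ and $H^p$, \emph{J. Fac. Sci. Univ. Tokyo} 27 (1980), 331--354.
\bibitem[Per80]{Per80} J. C. Peral, $L^p$ estimates for the wave equation, \emph{J. Funct. Anal.} 36 (1980), 114--145.
\bibitem[SSS91]{SSS91} A. Seeger, C. D. Sogge and E. M. Stein, Regularity properties of Fourier integral operators, \emph{Ann. of Math.} 134 (1991), 231--251.
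\bibitem[Ste93]{Ste93} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\bibitem[Str70]{Str70} R. S. Strichartz, Convolutions with kernels having singularities on a sphere, \emph{Trans. Amer. Math. Soc.} 148 (1970), 461--471.
\bibitem[Tat01]{Tat01} D. Tataru, Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation, \emph{Trans. Amer. Math. Soc.} 353 (2001), 795--807.
\bibitem[WY26]{WY26} Y. Wang and L. Yan, Local smoothing estimates for the wave equation on hyperbolic spaces, arXiv:2612.07316.
\end{thebibliography}
\end{document}
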